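\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The chain of minimal Weierstrass models]{The chain of minimal
Weierstrass models of a hyperelliptic curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a hyperelliptic curve of even genus over a discrete valuation
field. Qing Liu has shown that, if the residue field is perfect, the minimal
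Weierstrass models of $C$ are the alternate members of a single chain. We give
a short proof of this theorem, based on the fact that any two Weierstrass
models differ by a diagonal change of variables. The proof is uniform in the
residue characteristic, uses no minimality criterion, and allows imperfect
residue fields. We also recover the sharp bound on the number of minimal models
and their position in the minimal regular model.
\end{abstract}

\maketitle

\tableofcontents

Let $K$ be a discrete valuation field with valuation ring $\cO_K$, uniformizer
$\pi$ and residue field $k$. A hyperelliptic curve $C$ of genus $g\ge 2$ over
$K$ can have several Weierstrass models whose discriminant has the least
possible valuation $\nu(\Delta_C)$. For even $g$ and perfect $k$, Liu \cite{L}
has determined how these minimal models are arranged. The purpose of this note
is to give a simpler proof of his result (\cite{L}, Theorems 0.1 and 0.2). We
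make no assumption on $k$.

\begin{theorem}[Theorem~\ref{thm:main} and Example~\ref{ex:sharp}]
\label{thm:A}
Assume that $g$ is even and that the number $m_C$ of minimal Weierstrass models
of $C$ is not $1$. Then $m_C$ is finite. Put $n=2m_C-2$. There is an equation
$y^2+Q(x)y=P(x)$ of $C$ for which the substitutions $x=\pi^ix_i$,
$y=\pi^{(g+1)i/2}y_i$ give the complete list
\[
y_i^2+\pi^{-(g+1)i/2}Q(\pi^ix_i)\,y_i=\pi^{-(g+1)i}P(\pi^ix_i),
\qquad i=0,2,\dots,n,
\]
of minimal Weierstrass models. Moreover, one has the sharp bound
\[
m_C\le 1+\frac{\nu(\Delta_C)}{2g(g+1)}.
\]
\end{theorem}

Call these models $W_0,W_2,\dots,W_n$. The detailed form of Liu's theorem
(\cite{L}, Theorem 1.14 and Corollary 1.17) also describes the coefficients of
$P$ and $Q$, the intermediate models of odd index, and the multiplicities
$\lambda$ and $\delta$ along the chain. All these assertions are proved below,
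in Propositions~\ref{prop:chain} and~\ref{prop:mult}.

The proof in \cite{L} advances along the chain one model at a time and controls
the multiplicities at each step. It depends on the theory of these
multiplicities (\cite{LTR}, Lemmes 6, 7, 9 and Proposition 3), on a minimality
criterion (\cite{LRN}, Proposition 4.3), and on the finiteness of $m_C$
(\cite{LTR}, Corollaire 4). In residue characteristic $2$, the common equation
is found by successive corrections of $y$, which require square roots in $k$
(\cite{L}, Lemma 1.7 and Proposition 1.9).

We use none of these results. Instead we compare two models directly, whatever
their distance $n$. One coefficient of a norm identity shows that they have
equations related by $x=\pi^nx'$, $y=\pi^my'$ (Lemma~\ref{lem:diag}). If both
are minimal, then $2m=(g+1)n$, and every model strictly between them is a
perturbation of $y^2=ax^{g+1}$ or $y^2=\pi ax^{g+1}$, with $a$ a unit. Such a
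model is regular except over $x=0$ and $x=\infty$. The same lemma shows that
the way to a minimal model always passes through a non-regular point. Hence the
chain cannot branch.

The equation so obtained also leads quickly to the following result (\cite{L},
Theorems 0.3 and 2.8, for perfect $k$). Here $W_0\vee W_n$ is the smallest
normal model dominating $W_0$ and $W_n$.

\begin{theorem}[Lemma~\ref{lem:node} and Theorem~\ref{thm:reg}]
In the situation of Theorem~\ref{thm:A}, the two components of
$(W_0\vee W_n)_k$ meet at one rational ordinary double point, of thickness
$n/2$. The minimal regular model of $C$ dominates $W_0\vee W_n$. Its components
over that point are the strict transforms of
$(W_2)_k,(W_4)_k,\dots,(W_{n-2})_k$, and they form a chain of projective lines.
\end{theorem}

Several ingredients have precedents. Diagonalizing a change of variables by
elementary divisors is the basis of Koll\'ar's treatment of minimal models of
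hypersurfaces \cite{Kol}. For the variable $x$ it is used in \cite{LTR},
\S~4.2. The point of Lemma~\ref{lem:diag} is to deal with the translations of
$y$. For perfect $k$ its statement follows from \cite{L}, Proposition 1.9. Our
proof refines the integrality argument that Liu gives for pointed equations in
\cite{LRN}, Lemma 5.1. The discriminant estimate of Lemma~\ref{lem:bound},
Example~\ref{ex:sharp} and Lemma~\ref{lem:square} are also taken from his work,
and we include proofs. What we contribute is the direct proof of
Lemma~\ref{lem:diag} and the deduction of the theorems from it. The results of
\cite{L} on canonical models, on rigid geometry and on genus $2$ are not
considered here.

\medskip
\noindent{\bf Notation.} The valuation of $K$ is $\nu$, with $\nu(\pi)=1$, and
a bar denotes reduction modulo $\pi$. The curve $C$ is smooth, projective and
geometrically connected, of genus $g\ge2$, and is a double cover of $\PP^1_K$.
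Models are taken up to isomorphism of models. We write
\[ d=g+1. \]

\section{Minimal Weierstrass models}

After recalling some standard facts in \S~\ref{ss:basic}, we prove
Theorem~\ref{thm:A} in \S\S~\ref{ss:two}--\ref{ss:all}. The multiplicities play
no part in the proof. They are computed afterwards, in \S~\ref{ss:mult}.

\subsection{Equations, discriminants and chains}\label{ss:basic}

Let $Z\simeq\PP^1_{\cO_K}$ be a smooth model of $\PP^1_K$. Its normalization
$f:W\to Z$ in $K(C)$ is called a \emph{Weierstrass model} of $C$. The finite
morphism $f$ is flat, since $W$ is Cohen--Macaulay and $Z$ is regular. The line
bundle $f_*\cO_W/\cO_Z$ has degree $-d$ and $H^1(Z,\cO(d))=0$, so
$f_*\cO_W\simeq\cO_Z\oplus\cO_Z(-d)$. Thus, for any coordinate $x$ on $Z$, the
model $W$ has an equation
\begin{equation}\label{eq:W}
y^2+Q(x)y=P(x),\qquad Q=\sum_{j=0}^{d}b_jx^j,\quad P=\sum_{j=0}^{2d}a_jx^j,
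\end{equation}
which is \emph{integral}, meaning that $a_j,b_j\in\cO_K$. The chart at infinity
has coordinates $1/x$ and $y/x^d$. For a fixed $x$, two equations of $C$ over
$K$ of the shape \eqref{eq:W} are related by $y=cy'+H(x)$, with $c\in K^*$,
$H\in K[x]$ and $\deg H\le d$. Two integral ones define the same model exactly
when $c\in\cO_K^*$ and $H\in\cO_K[x]$.

The discriminant of \eqref{eq:W} is $\Delta=2^{-4d}\disc(Q^2+4P)$, where
$Q^2+4P$ is viewed as a binary form of degree $2d$. This expression is a
polynomial over $\Z$ in the $a_j,b_j$, and its value is non-zero as $C$ is
smooth. For an equation of $W$, its valuation $\nu(\Delta_W)$ depends only on
$W$. Under $x=\pi^nx'$, $y=cy'+H(x)$ it changes according to
\begin{equation}\label{eq:disc}
\nu(\Delta')=\nu(\Delta)+2(2g+1)\bigl(dn-2\nu(c)\bigr).
\end{equation}
See \cite{LTR}, \S~2 or \cite{LRN}, \S~1; these facts do not involve the
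residue field.

Let $\nu(\Delta_C)$ be the least value of $\nu(\Delta_W)$. The models attaining
it are \emph{minimal}. One passes from an integral equation to its
normalization by a substitution with $n=0$, $c\in\cO_K$ and $H\in\cO_K[x]$.
Therefore \emph{every integral equation of $C$ satisfies
$\nu(\Delta)\ge\nu(\Delta_C)$, and in case of equality it defines a minimal
Weierstrass model.}

The smooth models of $\PP^1_K$ correspond to the homothety classes of lattices
in $K^2$. So they are the vertices of a tree (\cite{Se}, Chapter II, \S~1.1),
and we label each vertex by its Weierstrass model. The neighbors of $Z$ are
indexed by the rational points of $Z_k$. By the elementary divisor theorem, two
vertices $Z,Z'$ at distance $n\ge 1$ have coordinates $x$ and $x/\pi^n$. The
path from $Z$ to $Z'$, called a \emph{chain}, consists of the models $Z_i$ with
coordinates $x_i=x/\pi^i$, $0\le i\le n$. On $Z_i$, the points $x_i=0$ and
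$x_i=\infty$ index $Z_{i+1}$ and $Z_{i-1}$ respectively. We call the point
$x=0$ of $Z_k$ the \emph{direction} from $W$ to $W'$.

\subsection{Comparison of two Weierstrass models}\label{ss:two}

In this subsection the parity of $g$ is arbitrary.

\begin{lemma}\label{lem:diag}
Two Weierstrass models $W,W'$ at distance $n\ge1$ have equations
$y^2+Q(x)y=P(x)$ and $y'^2+Q'(x')y'=P'(x')$ with
\[ x=\pi^nx',\qquad y=\pi^my' \]
for some $m\in\Z$. In the notation of \eqref{eq:W}, we then have
\begin{equation}\label{eq:ab}
\nu(a_j)\ge 2m-nj,\qquad \nu(b_j)\ge m-nj.
\end{equation}
\end{lemma}

\begin{proof}
Start from any equations with $x=\pi^nx'$. After multiplying $y'$ by a unit, we
have $y=\pi^my'+H(x)$ with $H=\sum_{j\le d}h_jx^j\in K[x]$. If
$\nu(h_j)\ge m-nj$, then $h_jx^j\in\pi^m\cO_K[x']$, and this term can be
absorbed into $y'$. So we may assume that
\begin{equation}\label{eq:h}
\nu(h_j)<m-nj\quad\text{whenever } h_j\ne0 .
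\end{equation}
We claim that now $H\in\cO_K[x]$. Taking norms to $K(x)$ in $y-H=\pi^my'$ gives
\[ H^2+QH-P=-\pi^{2m}P'(x/\pi^n). \]
Suppose that $e=\min_j\nu(h_j)$ is negative, and let $j$ be the largest index
with $\nu(h_j)=e$. After division by $\pi^{2e}$, the left side is integral and
congruent to $(\pi^{-e}H)^2$ modulo $\pi$. So the coefficient of $x^{2j}$ on
the left has valuation exactly $2e$. On the right it has valuation at least
$2m-2nj$. This contradicts \eqref{eq:h} and proves the claim.

We may therefore replace $y$ by $y-H$. The inequalities \eqref{eq:ab} express
that $P'$ and $Q'$ have integral coefficients.
\end{proof}

\begin{corollary}[Compare \cite{LGE}, Lemma 5.1]\label{cor:sing}
If $W\neq W'$ and $\nu(\Delta_{W'})\le\nu(\Delta_W)$, then $W$ has a
non-regular point over the direction from $W$ to $W'$.
\end{corollary}

\begin{proof}
Take equations as in Lemma~\ref{lem:diag}. By \eqref{eq:disc} we have
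$2m\ge dn\ge3n$, so \eqref{eq:ab} gives $\pi^2\mid a_0$ and $\pi\mid a_1,b_0$.
Hence $y^2+Qy-P\in(\pi,x,y)^2$, and $W$ is not regular at the point
$\pi=x=y=0$.
\end{proof}

\subsection{The chain between two minimal models}\label{ss:chain}

From now on $g$ is even, so that $d$ is odd. Given an equation \eqref{eq:W} and
an integer $i\ge0$, we denote by
\[ (E_i)\qquad y_i^2+Q_i(x_i)y_i=P_i(x_i) \]
the equation satisfied by $x_i=x/\pi^i$ and
$y_i=y/\pi^{(di-\varepsilon_i)/2}$, where $\varepsilon_i\in\{0,1\}$ is the
parity of $i$. The coefficients of $x_i^j$ in $P_i$ and $Q_i$ are
\begin{equation}\label{eq:coef}
\pi^{\varepsilon_i-i(d-j)}a_j\quad\text{and}\quad
\pi^{\varepsilon_i/2-i(d/2-j)}b_j .
\end{equation}

\begin{proposition}\label{prop:chain}
Let $W_0,\dots,W_n$ be the chain joining two distinct minimal Weierstrass
models. Then $n$ is even, and $W_0$ has an equation \eqref{eq:W} with the
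following properties.
\begin{enumerate}[\rm(1)]
\item We have $\nu(a_d)=0$, and for all $j$,
\begin{equation}\label{eq:min}
\nu(a_j)\ge n(d-j),\qquad \nu(b_j)\ge n(d/2-j).
\end{equation}
\item For $0\le i\le n$, the model $W_i$ has equation $(E_i)$, and
\[ \nu(\Delta_{W_i})=\nu(\Delta_C)+2(2g+1)\varepsilon_i . \]
In particular, $W_i$ is minimal exactly when $i$ is even.
\item For $0<i<n$, the equation $(E_i)$ has the form
\begin{equation}\label{eq:inner}
y_i^2+\pi R_i(x_i)y_i=\pi^{\varepsilon_i}\bigl(a_dx_i^d+\pi S_i(x_i)\bigr),
\qquad R_i,S_i\in\cO_K[x_i],
\end{equation}
and $W_i$ is regular at every point of its closed fiber where $x_i\ne0,\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:diag} to $W_0$ and $W_n$. Their discriminants have equal
valuations, so $2m=dn$. Thus $n$ is even, $(E_n)$ is an equation of $W_n$, and
\eqref{eq:ab} becomes \eqref{eq:min}.

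Let $0<i<n$. Since $\max\{0,ns\}>is$ for every real $s\neq0$, we get
\begin{equation}\label{eq:strict}
\nu(a_j)>i(d-j)\quad(j\ne d),\qquad \nu(b_j)>i(d/2-j)\quad(\text{all } j).
\end{equation}
By \eqref{eq:coef}, this says that $(E_i)$ has the form \eqref{eq:inner}. If
$\pi$ divided $a_d$, then by \eqref{eq:inner} the equation in $x_1$ and
$y_1/\pi=y/\pi^{(d+1)/2}$ would be integral. By \eqref{eq:disc} its
discriminant would have valuation $\nu(\Delta_C)-2(2g+1)$, which is impossible.
This proves (1).

Consider the scheme defined by \eqref{eq:inner}, near a point of its closed
fiber where $x_i\ne0,\infty$. If $i$ is even, the closed fiber
$y_i^2=\bar a_dx_i^d$ is smooth there, because $2$ and $d$ do not both vanish
in $k$. If $i$ is odd, then $y_i^2$ is $\pi$ times a unit, so the Cartier
divisor $y_i=0$ is locally $\Spec k[x_i,1/x_i]$, which is regular. In both
cases the scheme is regular at the point. It is thus a Cohen--Macaulay surface
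which is regular outside finitely many closed points. So it is normal, and
equal to $W_i$. This proves (3), and (2) follows from \eqref{eq:disc}.
\end{proof}

The next estimate bounds the length of such a chain. Its proof condenses
\cite{L}, Lemmas 1.25 and 1.26.

\begin{lemma}\label{lem:bound}
In Proposition~\ref{prop:chain} we have $nd(d-1)\le\nu(\Delta_C)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z[t,u_0,\dots,u_{2d},v_0,\dots,v_d]$ be a polynomial ring. By
\eqref{eq:min}, there is a homomorphism $\Lambda\to\cO_K$ with
$t\mapsto\pi^{n/2}$ which sends
\[
\mathbf P=\sum_j t^{2\max\{0,d-j\}}u_jx^j,\qquad
\mathbf Q=\sum_j t^{\max\{0,d-2j\}}v_jx^j
\]
to $P$ and $Q$. Put $\mathbf F=\mathbf Q^2+4\mathbf P$. It suffices to show
that $2^{-4d}\disc\mathbf F\in\Lambda$ has $t$-adic valuation at least
$2d(d-1)$.

Extend the $t$-adic valuation to a splitting field of $\mathbf F$. Both $2$ and
the leading coefficient of $\mathbf F$ have valuation $0$, and all roots of
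$\mathbf F$ have valuation $\ge0$. The polynomial $t^{-2d}\mathbf F(t^2x)$ lies
in $\Lambda[x]$ and has degree $d$ modulo $t$. So $d$ roots of $\mathbf F$ have
valuation $\ge2$. Their differences contribute at least $2d(d-1)$ to the
valuation of the discriminant, and the other factors contribute at least $0$.
\end{proof}

\subsection{The set of all minimal models}\label{ss:all}

\begin{theorem}\label{thm:main}
Let $g$ be even and $m_C>1$. There is a chain $W_0,\dots,W_n$ as in
Proposition~\ref{prop:chain} which contains every minimal Weierstrass model of
$C$. These models are therefore $W_0,W_2,\dots,W_n$, with equations
$(E_0),(E_2),\dots,(E_n)$, and
\[ m_C=1+\frac n2\le1+\frac{\nu(\Delta_C)}{2g(g+1)} . \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bound} we can choose minimal models $W_0,W_n$ whose distance
$n$ is as large as possible. Suppose that a minimal model $U$ lies outside the
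chain joining them, and let $W_i$ be the vertex of the chain nearest to $U$. If
$i$ were $0$ or $n$, the distance from $U$ to the other end would exceed $n$.
So $0<i<n$. The direction from $W_i$ to $U$ is neither $x_i=0$ nor
$x_i=\infty$, since these lead to $W_{i+1}$ and $W_{i-1}$. By
Proposition~\ref{prop:chain}(3), $W_i$ is regular over this direction. This
contradicts Corollary~\ref{cor:sing}. The remaining assertions follow from
Proposition~\ref{prop:chain}(2) and Lemma~\ref{lem:bound}.
\end{proof}

\begin{example}[From \cite{L}, proof of Theorem 1.22]\label{ex:sharp}
Let $\cO_K=\mathbb C[[\pi]]$ and let $n\ge 2$ be even. The equation
\[ y^2=(x^d+1)(x^d+\pi^{nd}) \]
has reduced closed fiber, so it defines a Weierstrass model $W$. From the roots
we read off $\nu(\Delta_W)=nd(d-1)$. Suppose that a model at some distance $n'$
from $W$ had smaller discriminant. Then $2m>dn'$ in Lemma~\ref{lem:diag}. By
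\eqref{eq:ab}, the zero divisor of $\bar Q^2+4\bar P$ on $Z_k$ would have a
point of multiplicity $>d$. But this divisor is independent of the equation of
$W$, and it is defined by $x^d(x^d+1)$. So $W$ is minimal. The equations
$(E_0),(E_2),\dots,(E_n)$ are integral and have the same $\nu(\Delta)$. Hence
$m_C\ge1+n/2$, and the bound of Theorem~\ref{thm:main} is attained.
\end{example}

\subsection{Closed fibers and multiplicities}\label{ss:mult}

We recall the definitions (\cite{LTR}, D\'efinitions 9 and 10) in the cases we
need. Let $p\in W_k$ be a point with $x(p)=0$, and let $\mu$ be the valuation
on $K(x)$ given by $\mu(\sum c_jx^j)=\min_j\{\nu(c_j)+j\}$. With maxima taken
over the equations of $W$ in the coordinate $x$, one sets
\[
\lambda(p)=\max\,\min\{2\mu(Q),\mu(P)\},\qquad
\delta(p)=\max\,\min\{2\ord_0\bar Q,\ord_0\bar P\}.
\]
The second formula applies when $W_k$ is reduced. Otherwise one takes any
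equation with $\bar Q=\bar P=0$, and for every closed point $p$ one defines
$\delta(p)$ as the order of the binary form $\overline{P/\pi}$ at the image of
$p$ in $Z_k$.

Multiplying $y$ by a unit does not affect these minima. If $y'=y-H$ satisfies
$y'^2+Q'y'=P'$, then $P=P'+Q'H-H^2$. So the following observation, drawn from
the proof of \cite{LRN}, Lemma 3.3, controls the maxima.

\begin{lemma}\label{lem:square}
Suppose that $P=P'+Q'H-H^2$ in a field with a valuation $w$, and that
$\min\{2w(Q'),w(P')\}>w(P)$. Then $w(P+H^2)>w(P)$.
\end{lemma}

\begin{proof}
If $2w(H)<w(P)$, then $H^2$ has smaller valuation than each of the three other
terms of the identity, which is absurd. Hence $2w(H)\ge w(P)$, and
$P+H^2=P'+Q'H$ has valuation $>w(P)$.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $W_0,\dots,W_n$ be as in Proposition~\ref{prop:chain}. There is a single
point $p_i\in(W_i)_k$ over $x_i=0$ for $i<n$, and a single point $p_i^*$ over
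$x_i=\infty$ for $i>0$. These points are rational over $k$, and the following
hold.
\begin{enumerate}[\rm(1)]
\item At $p_i$ and at $p_i^*$ we have $\delta=g+1$ and
$\lambda=g+1+\varepsilon_i$.
\item For odd $i$, the curve $(W_i)_k$ is non-reduced, its reduced subscheme
maps isomorphically onto $(Z_i)_k$, and $\delta=0$ away from $p_i$ and $p_i^*$.
\item For even $i\neq0,n$, the normalization of $(W_i)_k$ is $\PP^1_k$. The
singular points of $(W_i)_k$ are $p_i$ and $p_i^*$, and both are cusps (that
is, unibranch).
\end{enumerate}
\end{proposition}

\begin{proof}
Reversing the chain preserves the parity of the indices and exchanges the
points $p$ with the points $p^*$. So for the first assertions and for (1), it
is enough to treat $p_i$, with $0\le i<n$. By \eqref{eq:coef} and
\eqref{eq:min} we have $\bar Q_i(0)=\bar P_i(0)=0$. Hence $p_i$ is unique and
rational.

(1) For odd $i$, the equality $\delta(p_i)=d$ is visible on \eqref{eq:inner}.
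For even $i$, we have $\ord_0\bar P_i=d<2\ord_0\bar Q_i$, so
$\delta(p_i)\ge d$. If the inequality were strict, Lemma~\ref{lem:square} would
give $\ord_0(\bar P_i+\bar H^2)>d$ for some $H$. This is impossible as $d$ is
odd.

Now let $\mu$ refer to the coordinate $x_i$. By \eqref{eq:coef}, its values on
the terms of degree $j$ of $P_i$ and $Q_i$ are
\[
d+\varepsilon_i+\nu(a_j)-(i+1)(d-j)\quad\text{and}\quad
\frac{d+\varepsilon_i}2+\nu(b_j)-(i+1)\Bigl(\frac d2-j\Bigr).
\]
As $1\le i+1\le n$, we find $2\mu(Q_i)\ge\mu(P_i)=d+\varepsilon_i$, and the
largest degree in which $\mu(P_i)$ is attained is the odd number $d$. For a
non-zero square $H^2$ the corresponding degree is even. So
$\mu(P_i+H^2)>\mu(P_i)$ never holds, and Lemma~\ref{lem:square} gives
$\lambda(p_i)=d+\varepsilon_i$.

(2) By \eqref{eq:inner}, the closed fiber is $y_i^2=0$, and
$\overline{P_i/\pi}=\bar a_dx_i^d$.

(3) The closed fiber is $y_i^2=\bar a_dx_i^d$, and it has the same equation in
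the chart at infinity. It is normalized by the projective line with coordinate
$s=y_i/x_i^{g/2}$, where $s^2=\bar a_dx_i$.
\end{proof}

\section{Application to the minimal regular model}

We keep $g$ even. In this section we compute one local ring explicitly and use
it to locate the minimal Weierstrass models in the minimal regular model $\cC$
of $C$.

\subsection{The double point between two minimal models}

For Weierstrass models $W,W',\dots$ we write $W\vee W'\vee\cdots$ for the
smallest normal model dominating them. It is the normalization in $K(C)$ of the
analogous model $Z\vee Z'\vee\cdots$ of $\PP^1_K$. Suppose that $Z,Z'$ have
coordinates $x$ and $x/\pi^n$, with $n\geq1$. Then $(Z\vee Z')_k$ consists of
two lines. They meet at the point $q=(\pi,x,x^*)$ of the affine chart with ring
$A=\cO_K[x,x^*]$, where $x^*=\pi^n/x$.

\begin{lemma}\label{lem:node}
Let $W,W'$ be minimal Weierstrass models at distance $n=2r>0$. Then $W\vee W'$
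has a single point over $q$. This point is rational over $k$, and its completed
local ring is isomorphic to $\widehat\cO_K[[S,T]]/(ST-\pi^r)$.
\end{lemma}

\begin{proof}
Take the equation of Proposition~\ref{prop:chain} and put $h=g/2$, so that
$d=2h+1$. By \eqref{eq:min} we can write
\[
Q=x^h(\alpha x+\beta\pi^r),\qquad P=x^d\gamma,\qquad \alpha,\beta,\gamma\in A,
\]
with $\gamma(q)=\bar a_d\ne0$. The functions $s=y/x^h$ and $s^*=\pi^rs/x$
satisfy
\begin{equation}\label{eq:s}
s^2+(\alpha x+\beta\pi^r)s=\gamma x,\qquad
(s^*)^2+(\alpha\pi^r+\beta x^*)s^*=\gamma x^* .
\end{equation}
So $B=A[s,s^*]$ is finite over $A$, with fraction field $K(C)$. Its only prime
over $q$ is $\m=(\pi,x,x^*,s,s^*)$, with residue field $k$. The element
$\eta=s^2/x=\gamma-\alpha s-\beta s^*$ is a unit of $B_\m$, and
\[ s^2=\eta x,\qquad (s^*)^2=\eta x^*,\qquad ss^*=\eta\pi^r. \]
Hence $\pi,s,s^*$ generate $\m B_\m$, and $S\mapsto s$, $T\mapsto s^*/\eta$
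defines a surjection
\[ \widehat\cO_K[[S,T]]/(ST-\pi^r)\longrightarrow\widehat{B_\m}. \]
Both rings have dimension $2$ and the first is a normal domain, so this is an
isomorphism. It follows that $B_\m$ is normal. It is therefore the integral
closure of $A_q$ in $K(C)$.
\end{proof}

\subsection{The minimal regular model}

Let $W_0,\dots,W_n$ be the chain of Theorem~\ref{thm:main}, and let $p_{0,n}$
be the point of $W_0\vee W_n$ given by Lemma~\ref{lem:node}. Put
$Y=W_0\vee W_2\vee\dots\vee W_n$. For even $i$, let $\Gamma_i\subset Y$ be the
strict transform of $(W_i)_k$.

\begin{theorem}\label{thm:reg}
With this notation, the following hold.
\begin{enumerate}[\rm(1)]
\item Along the pre-image of $p_{0,n}$, the model $Y$ is regular and $Y_k$ is
reduced with normal crossings. The curves $\Gamma_0,\Gamma_2,\dots,\Gamma_n$
form a chain, whose inner members are projective lines over $k$ of
self-intersection $-2$. Thus $Y\to W_0\vee W_n$ is the minimal resolution of
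$p_{0,n}$.
\item The minimal desingularization of $Y$ is $\cC$. In particular, $\cC$
dominates $W_0\vee W_n$ and coincides with $Y$ over a neighborhood of
$p_{0,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The closed fiber of $Z_0\vee Z_2\vee\dots\vee Z_n$ is a chain of lines.
Over a neighborhood of each of its nodes, $Y$ agrees with some
$W_i\vee W_{i+2}$. By Lemma~\ref{lem:node} with $r=1$, the curves $\Gamma_i$
and $\Gamma_{i+2}$ meet transversely at one rational point, where both are
smooth and $Y$ is regular. Near the other points of $\Gamma_i$, the model $Y$
agrees with $W_i$. Let $0<i<n$ be even. By Propositions~\ref{prop:chain}(3) and
\ref{prop:mult}(3), $Y$ is regular along $\Gamma_i$, and
$\Gamma_i\simeq\PP^1_k$. The relation $\Gamma_i\cdot Y_k=0$ gives
$\Gamma_i^2=-2$.

(2) The curve $\Gamma_0$ is the normalization of $(W_0)_k$ at $p_0$. With
$h=g/2$ and $s=y/x^h$, consider the equation
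\[ s^2+(\bar Q/x^h)\,s=\bar P/x^{2h}. \]
By Proposition~\ref{prop:chain}(1) it is an Eisenstein equation at $x=0$, so it
defines $\Gamma_0$, and $\Gamma_0$ is integral. Its coefficients have degrees
at most $h+1$ and $2h+2$, so $\Gamma_0$ has arithmetic genus $h>0$.

Let $X\to Y$ be the minimal desingularization, which exists because $C$ is
smooth (\cite{LB}, \S\S~8.3 and 9.3). We must show that $X$ contains no
exceptional curve of the first kind. Such a curve is not contracted in $Y$, and
by (1) it is not an inner member of the chain. By symmetry we may assume that
it is the strict transform $\Theta$ of $\Gamma_0$.

As $\Theta$ has a rational point, $\Theta\simeq\PP^1_k$ and $\Theta^2=-1$. It
has multiplicity $1$ and meets the strict transform of $\Gamma_2$. Since
$\Theta\cdot X_k=0$, it meets no other component. The fibers of $X\to Y$ are
connected, so no curve is contracted to a point of $\Gamma_0$. By Zariski's
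Main Theorem, $X\to Y$ is then an isomorphism near $\Gamma_0$. Thus
$\Gamma_0\simeq\PP^1_k$, which contradicts $h>0$. Hence $X=\cC$.
\end{proof}

\end{document}
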